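# Dynamical control of the conductivity of an atomic Josephson junction without parametric instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that modulating the tunneling energy between two extended condensates can tune the low-frequency conductivity of the junction without bound, while every Bogoliubov mode remains stable. A weak sinusoidal drive near the plasma frequency cannot do this, because it amplifies modes of finite momentum. For every interaction strength we construct smooth waveforms, of arbitrarily large amplitude, that close all resonance tongues above the first. The first tongue can be placed below the spectrum, and we prove that it cannot be closed as well. The mode occupations are then bounded for all times, without damping. The resonance of the conductivity survives, and the conductivity can be set to any real multiple of its undriven value. We give the waveforms explicitly for weak driving and for weak interactions.

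## I. INTRODUCTION

Pump-probe experiments on cuprates [1] have raised the question of how far transport across a Josephson junction can be changed by periodic driving. Okamoto *et al.* traced an enhanced interlayer response to parametric driving near the plasma frequency [2], and suggested adding harmonics to increase it [3]. Zhu, Singh, Okamoto and Mathey transferred this mechanism to two coupled one-dimensional condensates [4]. With a sinusoidal modulation of the tunneling energy they found a 104% enhancement and a 21% reduction of the low-frequency inverse conductivity, which they explained by a damped three-mode approximation. For a single damped junction of charged particles, numerically optimized two- and three-tone drives have since reached enhancement factors of about 70 and 135 [5].

The stability analysis of Ref. [5] concerns one oscillator. An extended junction has a continuum of modes, and driven condensates typically heat through parametric resonance at finite momentum [6,7]. In shaken lattices this growth has recently been suppressed with multi-tone drives, and it disappears for ideal instantaneous pulses [8]. Exact cancellations for smooth drives are known for Hill's equation, whose Lamé potentials have a single instability interval [9], a fact used in cosmological preheating [10]. However, the atomic junction reduces to Hill's equation only when the interaction dominates all other energies, and in that limit the drive does not change its static response.

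In this paper, we solve the stability problem for the full Bogoliubov equations. They form a periodic Dirac equation, or Zakharov–Shabat system. The standard inverse theory of that system [11] varies both the modulus and the phase of a complex potential. Here the modulus is fixed by the interaction, and the tunneling energy controls only the phase. We show that the phase suffices to close infinitely many gaps on one side of the spectrum, which is the side that the physical modes occupy. The result is unlimited control of the conductivity with no unstable mode, using the same control parameter as Ref. [4].

In Sec. II we describe the model and state the result. In Sec. III we derive the conductivity to all orders in the drive, and in Sec. IV we treat weak driving. The construction at arbitrary amplitude follows in Sec. V, and Sec. VI explains its origin in the limit of weak interactions. We summarize in Sec. VII. The appendices contain the estimates.

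## II. MODEL

We consider two homogeneous condensates with density $n_0$, interaction energy $\mu=Un_0>0$, and tunneling energy

$$J(t)=J_0+\tfrac12W(t). \tag{1}$$

The waveform $W$ is real and even, has period $2\pi/\omega_d$, and has zero mean. Ref. [4] uses $W=2J_0A\cos\omega_dt$. We set $\hbar=1$ and write $\langle\cdot\rangle$ for the average over one period. With a probing potential difference $V(t)$, the fields obey

$$i\partial_t\psi_{1,2}=\big(\hat\epsilon+U|\psi_{1,2}|^2\pm V/2\big)\psi_{1,2}-J(t)\psi_{2,1}. \tag{2}$$

The kinetic energy $\hat\epsilon$ has eigenvalues $\epsilon_k\ge0$, with $\epsilon_0=0$. This covers the continuum and the lattice model of Ref. [4].

We insert $\psi_{1,2}=\sqrt{n_0}\,e^{-i\int(\mu-J)dt}(1+\delta\pm u/2)$ and linearize. The symmetric fluctuation $\delta$ couples to neither $J$ nor $V$. We write $u=a+i\theta$, where $n_0a$ is the density imbalance and $\theta$ is the relative phase. Each momentum component obeys

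$$\dot a=(z+W-\mu)\,\theta,\qquad \dot\theta=-(z+W+\mu)\,a-V\delta_{k0}, \tag{3}$$

with

$$z=z_J+\epsilon_k,\qquad z_J=\mu+2J_0 .$$

The same equations govern the Bogoliubov operators, and the density-phase fluctuations of quasicondensates [12]. The plasma frequency is $\omega_{\rm Jp}=(z_J^2-\mu^2)^{1/2}$. In derivations we choose units with $\omega_d=2$, so that the period is $\pi$.

Equation (3) is a periodic Dirac equation with time as the coordinate and $z$ as the energy. We use its standard Floquet theory [13]. Let $M(z)$ be the transfer matrix over one period at $V=0$. Since $W$ is even, $M_{11}=M_{22}$, and so

$$M_{11}^2-1=M_{12}M_{21}. \tag{4}$$

The zeros $z_n^e$ of $M_{21}$ and $z_n^o$ of $M_{12}$ are real and simple. At these points there is a solution with Floquet multiplier $(-1)^n$, with $a$ even and $\theta$ odd at $z_n^e$, and the reverse at $z_n^o$. We fix the label $n\in\mathbb Z$ by continuity from $\mu=0$, where $z_n^e=z_n^o=n$.

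The $n$th resonance tongue is the interval between $z_n^e$ and $z_n^o$. The tongues are disjoint and ordered. Solutions grow exponentially inside them, while $M_{12}M_{21}<0$ between them. Their signed widths are

$$g_n=z_n^e-z_n^o. \tag{5}$$

We write $z_1^+$ for the upper edge of the first tongue, and $z_n$ for the position of a closed tongue. We call $W$ a *single-tongue waveform* if $g_n=0$ for all $n\ge2$. The tongues with $n\le0$ are unconstrained.

Let $N_k$ be the occupation of the antisymmetric mode $k$. Let $\eta$ be the ratio of the driven to the undriven conductivity, at the same $J_0$, in the limit of zero probing frequency. The two results of Ref. [4] quoted above correspond to $\eta\approx0.49$ and $\eta\approx1.27$.

**Main result.** *For every $\mu>0$ and $\omega_d>0$ the following statements hold.*

**(a)** *There is a continuous curve $W_\tau$, $\tau\ge0$, of smooth single-tongue waveforms, with $W_0=0$ and $\langle W_\tau^2\rangle\to\infty$ as $\tau\to\infty$. Near $W=0$ these are the only single-tongue waveforms, up to a shift by half a period.*

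**(b)** *No nonzero waveform closes all tongues with $n\ge1$.*

**(c)** *For a single-tongue waveform and $z_J>z_1^+$, there is a constant $C$ such that, at $V=0$, for all $k$ and all $t\ge0$,*

$$N_k(t)\le C\left[N_k(0)+N_{-k}(0)+(1+\epsilon_k)^{-2}\right]. \tag{6}$$

**(d)** *For all $\tau$ outside a discrete set, $\eta$ has a pole at $z_J=z_2$, inside the stable range. It tends to $-\infty$ below the pole and to $+\infty$ above it. Any prescribed real value $\eta\ne1$ is attained by every sufficiently weak nonzero waveform on the curve, at a value of $J_0$ for which (c) applies and $J(t)>0$.*

At weak driving, the condition $z_J>z_1^+$ reduces to $\omega_d<2\omega_{\rm Jp}$, and the pole lies at $\omega_d=\omega_{\rm Jp}$. For a one-dimensional gas that starts in a thermal state, Eq. (6) bounds the density and the kinetic energy density of the driven modes uniformly in time, including in the thermodynamic limit.

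## III. CONDUCTIVITY

The current is $j=-n_0\dot a$ at $k=0$, and the conductivity is $\sigma(\omega)=j(\omega)/V(\omega)$, as in Ref. [4]. For $V\propto e^{-i\omega t}$ we write $(a,\theta)=e^{-i\omega t}\Psi(t)$ with $\Psi$ periodic. Equation (3) becomes $(z_J-\mathcal H_\omega)\Psi=-V(\omega)\,\mathbf e$, where $\mathbf e=(1,0)^T$ and

$$\mathcal H_\omega=\begin{pmatrix}-\mu-W&-\partial_t+i\omega\\ \partial_t-i\omega&\mu-W\end{pmatrix}. \tag{7}$$

This operator is self-adjoint for the period-averaged scalar product. The component of the current at the probing frequency gives

$$\sigma(\omega)=-i\omega n_0\,\chi(\omega),\qquad \chi(\omega)=\big(\mathbf e,(z_J-\mathcal H_\omega)^{-1}\mathbf e\big). \tag{8}$$

The eigenvalues of $\mathcal H_0$ are $z_n^e$ and $z_n^o$ with $n$ even. Away from them, $\chi(\omega)$ is continuous at $\omega=0$. Eigenfunctions with odd $a$ are orthogonal to $\mathbf e$, so only the eigenfunctions $(a_n,\theta_n)$ at $z_n^e$ contribute. Without driving, $\chi(0)=1/(z_J+\mu)$. Therefore

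$$\eta=(z_J+\mu)\sum_{n\ \rm even}\frac{c_n}{z_J-z_n^e},\qquad c_n=\frac{\langle a_n\rangle^2}{\langle a_n^2+\theta_n^2\rangle},\qquad \sum_nc_n=1. \tag{9}$$

This expression is exact in the drive and replaces the three-mode approximation.

For $\mu\gg J,\epsilon_k$, the second of Eqs. (3) is approximated by $\dot\theta=-2\mu a-V$, which leads to Hill's equation. For static $V$, its period average gives $\langle a\rangle=-V/2\mu$ for every drive. The control effect thus comes from the terms that this approximation drops.

## IV. WEAK DRIVING

We expand $W=\sum_{n\ge1}W_n\cos2nt$ and set $w=W_1$. At $W=0$ and $n\ge1$, both edges of tongue $n$ lie at $E_n=(\mu^2+n^2)^{1/2}$. The normalized eigenfunctions are

$$(\alpha_n\cos nt,\,-\beta_n\sin nt),\qquad(\alpha_n\sin nt,\,\beta_n\cos nt),$$

with $\alpha_n^2=1-\mu/E_n$ and $\beta_n^2=1+\mu/E_n$. The first-order shifts $-\langle W(a^2+\theta^2)\rangle$ give

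$$g_n=\mu W_n/E_n+O(W^2). \tag{10}$$

At order $w^2$, the two classes differ only for $n=2$. The first eigenfunction couples to the constant state $(1,0)$ at $z=-\mu$, with matrix element $-w\alpha_2/2$. The second couples to $(0,1)$ at $z=\mu$, with matrix element $-w\beta_2/2$. The contribution to $g_2$ is

$$\frac{w^2}{4}\left[\frac{\alpha_2^2}{E_2+\mu}-\frac{\beta_2^2}{E_2-\mu}\right]=-\frac{\mu w^2}{4}. \tag{11}$$

For a sinusoidal drive, the third tongue opens through the chain of harmonics $3\to1\to-1\to-3$. With $L_l=\left(\begin{smallmatrix}-\mu&l\\ l&\mu\end{smallmatrix}\right)$ and $\phi_\pm=(\pm\alpha_3,\beta_3)^T/\sqrt2$, its leading width is

$$|g_3|\simeq2\Big|\frac w2\Big|^3\,\Big|\phi_+^T(E_3-L_1)^{-1}(E_3-L_{-1})^{-1}\phi_-\Big|=\frac{\mu(\mu^2+8)}{64E_3}|w|^3. \tag{12}$$

Near the plasma resonance we have $z_J\approx E_2<E_3$. Hence the third tongue lies at positive $\epsilon_k$ for either sign of the detuning, and so does the second for blue detuning. An infinite, undamped junction in the continuum is therefore unstable under every sufficiently weak sinusoidal drive in this regime.

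Imposing $g_n=0$ for $n\ge2$ instead, and restoring units so that $E_2=(\mu^2+\omega_d^2)^{1/2}$, we obtain

$$W=w\cos\omega_dt+\frac{E_2\,w^2}{\omega_d^2}\cos2\omega_dt+O(w^3). \tag{13}$$

The first-order admixture of the state $(1,0)$ gives the weight of the pole,

$$c_2=\frac{E_2-\mu}{4E_2(E_2+\mu)^2}\,w^2+O(w^3). \tag{14}$$

Thus the second harmonic closes the second tongue but does not remove the pole.

For the blue-detuned parameters of Ref. [4], $\mu=0.3J_0$ and $\omega_d=2.4J_0$, Eq. (13) reads

$$J(t)=J_0\left[1+A\cos\omega_dt+0.84A^2\cos2\omega_dt+O(A^3)\right].$$

Without the correction, Eq. (11) gives an unstable window near $\epsilon_k=0.12J_0$, with a leading-order width of $0.03J_0$ at $A=0.4$.

## V. PARAMETRIC CONTROL OF CONDUCTIVITY

We now pass to arbitrary amplitude. Let $X$ be the space of square-integrable waveforms, and $Y$ the space of real sequences $(y_n)_{n\ge1}$ with $\sum n^2y_n^2<\infty$. We define $G(W)=(g_n)_{n\ge1}$. In Appendices A–C we prove three properties.

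1. The map $G:X\to Y$ is real analytic, and its derivative is everywhere Fredholm of index zero.
2. Single-tongue waveforms are smooth. A set of them that is bounded in $X$ is bounded in every Sobolev norm.
3. $G(W)=0$ only for $W=0$.

Property 3 is statement (b). By Eq. (10), $DG(0)$ is an isomorphism. The inverse function theorem then shows that the single-tongue waveforms near zero form one analytic arc, parametrized by $w$, with the expansion (13). A shift by half a period maps $w$ to $-w$.

To continue this arc we use the analytic global bifurcation theorem of Dancer, Buffoni and Toland [14, Theorems 9.1.1 and 9.2.2], in the following form. Let $\mathcal F(\kappa,x)$ be a real analytic map between Banach spaces, defined for all real $\kappa$ and all $x$, with $\mathcal F(\kappa,0)=0$. Assume the following.

- At every zero, $\partial_x\mathcal F$ is Fredholm of index zero. Closed bounded sets of zeros are compact.
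- The kernel of $\partial_x\mathcal F(0,0)$ is spanned by a vector $\xi$, and $\partial_\kappa\partial_x\mathcal F(0,0)\xi$ is not in its range. On the local bifurcating branch, $\kappa$ is not constant.
- A closed cone $\mathcal K$ contains the half-branch tangent to $\xi$. The only nonzero kernel vectors of $\partial_x\mathcal F(\kappa,0)$ in $\mathcal K$ are the positive multiples of $\xi$ at $\kappa=0$. For every zero with $x\in\mathcal K\setminus\{0\}$, the point $x$ is interior to $\mathcal K$.

Then the half-branch extends to a continuous curve of zeros in $\mathcal K$, whose norm tends to infinity. The curve has an analytic reparametrization near each of its points.

We apply this theorem with $x=(W,b)\in X\times\mathbb R$ and

$$\mathcal F(\kappa,W,b)=\big(G(W)-b\,\mathbf y,\ b(\kappa-b)\big),\qquad\mathcal K=\{b\ge0\}, \tag{15}$$

where $\mathbf y=(1,0,0,\dots)$. Properties 1 and 2 give the first hypothesis. The kernel of $\partial_x\mathcal F(\kappa,0)$ is trivial for $\kappa\ne0$. At $\kappa=0$ it is spanned by $\xi=(DG(0)^{-1}\mathbf y,1)$, the range is $Y\times\{0\}$, and $\partial_\kappa\partial_x\mathcal F\,\xi=(0,1)$. By property 3, a zero with $b=0$ has $W=0$. Every nontrivial zero in $\mathcal K$ therefore has $\kappa=b>0$, which verifies the remaining hypotheses.

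On the resulting curve, $\kappa=b=g_1\le2\mu$, because $|z_n^{e,o}-n|\le\mu$ (Appendix A). Hence it is $\langle W_\tau^2\rangle$ that diverges. By property 2 and interpolation, the curve is continuous in every Sobolev norm. This proves (a). Statement (c) is proved in Appendix D.

The curve also covers every modulation depth. With $J_0$ tuned to the pole, the relative depth is

$$A_*=\frac{\max|W_\tau|}{z_2-\mu}.$$

It starts at zero, and $z_2-\mu\le\omega_d$. Thus $A_*$ diverges, either when $z_2-\mu$ first vanishes or as $\tau\to\infty$, and it takes every positive value before that. For $A_*<1$ the tunneling energy is positive at all times.

To prove (d), we normalize $a_2(0)=1$. Then $\langle a_2\rangle$ is an analytic function of $W$, and by Eq. (14) it is nonzero for small $\tau>0$. Because the curve has local analytic parametrizations, the identity theorem shows that the zeros of $\langle a_2\rangle$ along it are isolated. At all other points $c_2>0$, and Eq. (9) has the stated pole.

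Finally, fix $0<\Delta<\min(E_2-E_1,\,E_3-E_2)$ and let $w\to0$. Then $\eta\to1$ at both points $z_J=E_2\pm\Delta$. For small $w$, the interval between them lies above $z_1^+$, has $J(t)>0$, and contains $z_2$ as the only pole. On this interval $\eta$ runs from nearly $1$ to $-\infty$, and then from $+\infty$ to nearly $1$. By continuity it attains any prescribed value other than $1$. This completes the proof.

Damping both $a$ and $\theta$ at a rate $\gamma/2$ replaces $\omega$ by $\omega+i\gamma/2$ in $\chi$ and rounds the pole. Any prescribed value of $\chi$ is then approached as $\gamma\to0$. In contrast to the sinusoidal drive, stability imposes no lower bound on $\gamma$.

## VI. MECHANISM

To see why one real function can close infinitely many tongues, we remove the drive from the mode frequency. We define

$$\Phi(t)=2\int_0^tW\,dt',\qquad q=\mu e^{i\Phi}=\sum_jq_j\zeta^j,\qquad\zeta=e^{-2it}.$$

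The coefficients $q_j$ are real, since $\Phi$ is odd. With $u=e^{-i\Phi/2}f$, Eq. (3) at $V=0$ becomes

$$\dot f=-izf-iq\bar f. \tag{16}$$

The harmonic $q_n$ creates pairs at $z\approx n$. Appendix A shows that $g_n=-2q_n+K_n(q)$, where $K$ is of third order for small $q$.

For weak interactions we therefore need a function of constant modulus without harmonics above the first. Such a function is

$$e^{i\Phi_r}=\frac{1-r\zeta}{1-r\bar\zeta},\qquad0<r<1. \tag{17}$$

The same one-sided spectrum underlies the minimal-excitation voltage pulses of Ivanov, Lee and Levitov [15].

This solution persists at nonzero $\mu$. The map $G/\mu$ is analytic in $(\mu,\Phi)$, including at $\mu=0$, and equals $-2P_+e^{i\Phi}+O(\mu^2)$. Here $P_+$ retains the powers $\zeta^j$ with $j\ge1$. The derivative of $P_+e^{i\Phi}$ is invertible (Appendix B). The implicit function theorem, applied to $G/\mu=2r\mathbf y$, gives for each fixed $r$ and small $\mu$ an exact single-tongue drive

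$$J(t)=J_0+\frac{\omega_d}{4}\left[\frac{1-r^2}{1-2r\cos\omega_dt+r^2}-1\right]+O(\mu^2/\omega_d). \tag{18}$$

This is a periodic train of Lorentzian pulses. The pole lies at $J_0\approx\omega_d/2$, so $J(t)$ is positive for every fixed $r$ once $\mu$ is small. As $r\to1$, the leading-order pulses become instantaneous kicks that only flip the sign of $u$, which resemble the ideal pulses of Ref. [8].

The probe couples to $u$, and therefore to the harmonics of $e^{-i\Phi/2}$. Taking the square root of Eq. (17) destroys the one-sided spectrum. At $\mu=0$ the relevant eigenfunction is $u=\zeta\,(1-r\bar\zeta)^{1/2}(1-r\zeta)^{-1/2}$, and the binomial series gives

$$c_2=\frac{r^2}{4}\left[{}_2F_1\!\left(\tfrac12,\tfrac12;2;r^2\right)\right]^2>0. \tag{19}$$

Pair creation involves the phase $\Phi$, whereas the response involves $\Phi/2$. This is why the instability can be cancelled while the resonance of the conductivity remains.

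## VII. CONCLUSIONS

We have shown that parametric control of an extended atomic Josephson junction is compatible with the stability of all its modes. Single-tongue waveforms exist for every interaction strength and every amplitude, and they leave open the smallest possible number of tongues with $n\ge1$. They keep the mode occupations bounded for all times and allow any real value of $\eta$. At weak driving, the leading modification of the protocol of Ref. [4] is the second harmonic in Eq. (13).

These statements are exact within Bogoliubov theory for homogeneous condensates. They do not exclude slower heating through interactions between quasiparticles. Close to the pole, linear response requires a correspondingly weak and slow probe. We have proved uniqueness of the waveform only at small amplitude, and positivity of $J(t)$ only for $A_*<1$ or in the regime of Eq. (18).

## APPENDIX A: WIDTHS OF THE HIGH TONGUES

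We use the Lyapunov–Schmidt method for periodic Dirac operators [16]. Let $H^s$, $s\ge1$, have the norm $\|q\|_s^2=\sum_j(1+|j|)^{2s}|q_j|^2$. It is an algebra. The condition $W\in X$ is equivalent to $\Phi$ being real, odd and in $H^1$, and $q$ depends analytically on $\Phi$.

We insert $f=\sum_lf_le^{-ilt}$, with $l\equiv n\pmod2$, into Eq. (16). The $f_l$ are real at $z_n^e$ and imaginary at $z_n^o$. Hence $z_n^e$ and $z_n^o$ are eigenvalues of $D-\Gamma$ and $D+\Gamma$, respectively, where

$$D_{ll'}=l\,\delta_{ll'},\qquad\Gamma_{ll'}=q_{(l+l')/2}.$$

This defines $g_n$ for any real sequence $q$. The eigenvalues are simple, since $f(0)$ determines the solution. We label them by continuity as $q$ is scaled to zero. As $\|\Gamma\|\le\max_t|q(t)|$, we have $|z_n^{e,o}-n|\le\mu$ in the physical case.

We claim that

$$g_n=-2q_n+K_n(q),\qquad|K_n|\le Cn^{-s-1}, \tag{A1}$$

and that $K$ is analytic from $H^s$ to $H^{s+1/4}$. Throughout, $C$ is uniform on bounded sets of $H^s$.

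Let $n$ be large, let $|E-n|\le1$, and allow complex $q_j$. Let $e_n$ be the $n$th basis vector, and let $R$ equal $(E-D)^{-1}$ on its complement and zero on $e_n$. At $l=n-2i$ we have $|R_{ll}|\le1/|i|$. For a vector $x$ we put $\hat x_k=x_{2k-n}$ and $|x|_*=\|\hat x\|_s$. Then $|\Gamma e_n|_*=\|q\|_s$ and $|x_n|\le n^{-s}|x|_*$. The operator $T=(\Gamma R)^2$ satisfies

$$|(\widehat{Tx})_k|\le\sum_{i,j\ne0}\frac{|q_{k-i}|\,|q_{n-i-j}|\,|\hat x_{n-j}|}{|i|\,|j|}. \tag{A2}$$

The terms with $|i|\ge n/3$ or $|j|\ge n/3$ are bounded by $3/n$ times a triple convolution. They contribute at most $C|x|_*/n$ to the norm. In the other terms, both $n-i-j$ and $n-j$ exceed $n/3$, so the sum over $j$ is at most $Cn^{-2s}|x|_*$ by the Cauchy–Schwarz inequality. A shift of $q$ by $i$ costs a factor $(1+|i|)^s$, and $\sum_{0<|i|<n/3}(1+|i|)^s/|i|\le Cn^s$. Altogether, $|Tx|_*\le C|x|_*/n$.

For large $n$ we can thus define $x^\circ=(1-T)^{-1}\Gamma e_n$. Eliminating the complement of $e_n$ shows that $E$ is an eigenvalue of $D\pm\Gamma$ exactly when

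$$E-n=\mathcal A(E)\pm\mathcal B(E),\qquad\mathcal A=(\Gamma Rx^\circ)_n,\quad\mathcal B=x_n^\circ. \tag{A3}$$

The bound on $T$ gives $|\mathcal B-q_n|\le Cn^{-s-1}$. Splitting the sum at $|j|=n/2$ gives

$$|\mathcal A|\le\sum_{j\ne0}\frac{|q_{n-j}|\,|\hat x^\circ_{n-j}|}{|j|}\le\frac Cn .$$

By Rouché's theorem, each sign in Eq. (A3) has exactly one root $E_\pm$ in the disk, and it lies within $C/n$ of $n$. This remains true as $q$ is scaled to zero, so $E_+=z_n^o$ and $E_-=z_n^e$ for real $q$. Cauchy's estimate gives $|\mathcal A'|\le C/n$ near these roots. Subtracting the two equations (A3) and using $|q_n|\le Cn^{-s}$ yields Eq. (A1) for large $n$.

The remaining finitely many eigenvalues are bounded and simple, and hence analytic near any real $q$. Thus $K$ is locally bounded into $H^{s+1/4}$ and has analytic components, so it is analytic. It is odd in $q$, and its linear term vanishes by first-order perturbation theory. Therefore $K=O(\|q\|_s^3)$ near $q=0$.

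## APPENDIX B: FREDHOLM PROPERTY AND SMOOTHNESS

We use Wiener–Hopf factorization, as in the study of unimodular functions [17]. Write $i\Phi=h-\bar h$ with $h=P_+(i\Phi)$, so that $q=\mu e^he^{-\bar h}$. By Appendix A, $G=-2P_+q+K$, and the derivative of $K$ is compact on $H^s$.

A variation $v=P_+(i\,\delta\Phi)$ changes $P_+q$ by $P_+(qv)-P_+(q\bar v)$. The first operator is invertible, with inverse $y\mapsto\mu^{-1}e^{-h}P_+(e^{\bar h}y)$. The second has finite rank if $q$ is a trigonometric polynomial, and is compact in general by approximation in $H^s$. The index is therefore zero, which proves property 1.

The derivative of $P_+e^{i\Phi}$ is also injective. Suppose that $P_+(\delta\Phi\,e^{h-\bar h})=0$. Multiplying $\delta\Phi\,e^{h-\bar h}$ by $e^{2\bar h}$ shows that the real function $\delta\Phi\,e^{h+\bar h}$ has no positive harmonics, so it is constant. It is also odd, and hence zero. This gives the invertibility used in Sec. VI.

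Now consider single-tongue waveforms with $\Phi$ bounded in $H^s$. By Eq. (A1), $P_+q$ is bounded in $H^{s+1/4}$. Applying $P_+$ to $e^{\bar h}q=\mu e^h$ gives

$$\mu(e^h-1)=P_+\big(e^{\bar h}P_+q\big). \tag{B1}$$

Multiplication by $e^{\bar h}$ never raises a Fourier index. The norm of the right side in $H^{s+1/4}$ is thus at most $\|P_+q\|_{s+1/4}$ times the sum of the moduli of the Fourier coefficients of $e^h$. That sum is bounded by $C\|e^h\|_1$. Hence $e^h$ is bounded in $H^{s+1/4}$.

Since $\dot h=e^{-h}\partial_te^h$, and multiplication by an $H^s$ function preserves $H^{s-3/4}$, the function $h$ is bounded in $H^{s+1/4}$ as well. Iterating from $s=1$ proves property 2.

## APPENDIX C: THE FIRST TONGUE CANNOT BE CLOSED

This is a one-sided counterpart of Borg's theorem, and we prove it with the quasimomentum function [18]. Let $G(W)=0$. By Appendix B, $W$ is smooth.

For complex $z$, the ratio $m=(a-i\theta)/(a+i\theta)$ obeys

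$$\dot m=2i(z+W)m+i\mu(1+m^2). \tag{C1}$$

If $\operatorname{Im}z>0$, this flow maps the closed unit disk into its interior. There is then a unique periodic solution with $|m|<1$, and it is analytic in $z$. The associated Floquet multiplier is $e^{-i\pi p}$, with

$$p=z+\mu\langle m\rangle .$$

By Floquet theory [13], $p$ extends continuously to the real axis. It is real outside the tongues, while $\operatorname{Re}p=n$ and $\operatorname{Im}p\ge0$ on tongue $n$.

Define $F=z^2-\mu^2-p^2$. Only tongues with $n\le0$ can be open, so on the real axis

$$\operatorname{Im}F=-2\operatorname{Re}p\,\operatorname{Im}p\ge0 .$$

Moreover, $|p-z|\le\mu$ implies $F=O(1+|z|)$.

For $z=iy$ and $y\to\infty$, an integration by parts in the integral form of Eq. (C1) gives $m=-\mu/[2(z+W)]+O(y^{-3})$. Thus $m$ has no zeros and no winding. Averaging $\dot m/m$ then gives $2z+\mu\langle m\rangle=-\mu\langle1/m\rangle$, and so

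$$F=\mu^2\big(\langle m\rangle\langle1/m\rangle-1\big)=-\frac{\mu^2\langle W^2\rangle}{y^2}+O(y^{-3}). \tag{C2}$$

In particular, $F$ is bounded on the imaginary axis. The Phragmén–Lindelöf principle, applied in each quadrant, bounds $\operatorname{Im}F$ from below. Applied in the half-plane, it then gives $\operatorname{Im}F\ge0$ everywhere.

By Harnack's inequality, a positive harmonic function in the half-plane cannot decay faster than $1/y$ along the imaginary axis. Equation (C2) therefore forces $\operatorname{Im}F\equiv0$, and hence $F\equiv0$. It follows that $\langle W^2\rangle=0$, which is property 3.

## APPENDIX D: BOUND ON THE OCCUPATIONS

For a single-tongue waveform, $M_{12}$ and $M_{21}$ have the same simple zeros in $\operatorname{Re}z>z_1^+$. The ratio $\rho=-M_{12}/M_{21}$ is therefore analytic there, and it is positive on the real axis. With $S=\operatorname{diag}(\rho^{1/4},\rho^{-1/4})$, Eq. (4) shows that $S^{-1}MS$ is a rotation. Thus all powers of $M$ are uniformly bounded on compact subsets of $(z_1^+,\infty)$, including at the closed tongues.

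For large $z$, an integration by parts in Eq. (16) shows that the propagator of Eq. (3) is a rotation by $zt+\Phi(t)/2$, up to $O(1/|z|)$. This holds uniformly for $0\le t\le\pi$ and $|\operatorname{Im}z|\le1$. Consequently,

$$M_{12}=\sin\pi z+O(1/|z|),\qquad M_{21}=-\sin\pi z+O(1/|z|).$$

It follows that $\rho=1+O(1/n)$ on the boundary of the rectangle $|\operatorname{Re}z-n|\le1/2$, $|\operatorname{Im}z|\le1$. By the maximum principle, the same holds inside. Hence $S=1+O(1/z)$, and for real $z$ the propagator differs from a rotation by $O(1/z)$, uniformly for all $t\ge0$.

The mode operators evolve as $\hat b_k(t)=\mathcal U_k\hat b_k+\mathcal V_k\hat b_{-k}^\dagger$, and a rotation has $\mathcal V_k=0$. We conclude that $|\mathcal U_k|\le C$ and $|\mathcal V_k|\le C/(1+\epsilon_k)$ for all times. The inequality

$$N_k(t)\le2|\mathcal U_k|^2N_k(0)+2|\mathcal V_k|^2\,[N_{-k}(0)+1]$$

then gives Eq. (6).
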